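\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\gK}{\gamma_{\cK}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Wa}{\mathsf W_2}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{Trace}}
\newcommand{\tO}{\widetilde O}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Linear Extensions in Subquadratic Time]
{A Preconditioned HMC Algorithm Which Samples Linear Extensions in Subquadratic Time}
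\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm which draws an almost uniform linear extension of a partial order, presented as a directed acyclic graph with $n$ vertices and maximum degree $\Delta$. In the real number model its expected running time is $\Delta n^{53/27}$, up to logarithmic factors. The best previous bound was $O(n^2\log n)$, even for bounded degree, and methods which rely only on comparability queries or adjacent swaps cannot go below order $n^2$. We use two principles from function space Hybrid Monte Carlo: (i) a Gaussian reference measure should be integrated exactly, with velocities that share its covariance; (ii) velocities should persist from one move to the next. The linear extension is read off from a Gaussian vector conditioned to lie in a cone. We show that the resulting dynamics, with randomized reflections, contracts relative entropy by the factor $2/3$ per step in every polyhedral cone. We then learn a covariance under which long chains move in blocks and collisions are few. For partial orders of height $h$ the same method runs in time $\Delta nh$, up to logarithmic factors.
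\end{abstract}

\maketitle

\section{Introduction}

Drawing a uniformly random linear extension of a partial order, that is, a random topological sort of a directed acyclic graph, is one of the classical problems of Markov chain Monte Carlo. It is the basic tool for estimating average ranks, and for approximating the number of linear extensions, whose exact computation is $\#$P-complete \cite{BW91}. This paper asks whether a sample can be produced in substantially fewer than $n^2$ operations when the graph has $n$ vertices and bounded degree. We show that it can, for every such graph. Our method adapts the idea behind the SOL-HMC algorithm of Ottobre, Pillai, Pinski and Stuart \cite{OPPS}, which builds on \cite{BPSS11,H91} and was devised for measures on Hilbert space. We use that idea in the following form:
\begin{enumerate}
\item if the target has a density with respect to a Gaussian, and velocities are drawn from that same Gaussian, then the linear dynamics is a rotation which can be integrated exactly, so that only the change of measure costs any work;
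\item a velocity which persists while the change of measure acts on it carries the state ballistically rather than diffusively.
\end{enumerate}
The first principle leaves us free to choose the covariance of the reference measure. That freedom is the source of our gain.

Polynomial time samplers for linear extensions go back to Matthews \cite{M91} and to Karzanov and Khachiyan \cite{KK91}. Bubley and Dyer \cite{BD99} and Wilson \cite{W04} showed that chains based on adjacent swaps mix in $O(n^3\log n)$ steps, and Huber \cite{H06} obtained exact samples at the same cost. Ayyer, Schilling and Thi\'ery \cite{AST17} conjectured that a random-to-random shuffle does better. Wang \cite{Wang26} recently proved their mixing time conjecture, which gives a sampler with total variation error $\varepsilon$ and cost $O(n^2\log(n/\varepsilon))$. Faster methods exist for special families, for example for orders of height two and bounded degree \cite{H14}. We know of no earlier subquadratic bound for general graphs of bounded degree.

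The quadratic bound is a real barrier for the existing approaches. A method which moves by adjacent swaps must make of order $n^2$ of them, even when there are no relations at all. A method which sees the order only through comparability queries needs of order $n^2$ queries, even if there is at most one relation. Indeed, its output must distinguish the empty order from the order with the single relation $a\prec b$, so on the empty order it queries each pair $\{a,b\}$ with probability at least $\frac12-2\varepsilon$. A faster method must use the sparse description of the order, and must move many elements at once.

Several of our ingredients come from elsewhere. Exact Hamiltonian dynamics for a Gaussian restricted to a polyhedron was proposed by Pakman and Paninski \cite{PP14}. Ballistic $L^2$ relaxation in convex domains was proved by Eberle and L\"orler \cite{EL24}; see also \cite{DFZ26}. From a cold start an $L^2$ bound would cost us a factor of $n$, so we work with relative entropy. Here we follow Lu \cite{Lu26}, Monmarch\'e and Wang \cite{MW26} and, most closely, Mitra, Srinivasan, Wang and Wibisono \cite{MSWW26}, who bound the time average of the entropy along a Hamiltonian flow by differentiating a Wasserstein distance. The last paper assumes a smooth potential on the whole space, and we give a complete proof in our setting of hard walls and random reflections. Moving blocks of variables together is the idea of multigrid Monte Carlo \cite{GS89}, and we detect collisions with kinetic tournaments \cite{BGH99}.

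We now describe the measures to be sampled. Let $G$ be a directed acyclic graph on $\{1,\dots,n\}$, and write $a\prec b$ if there is a directed path from $a$ to $b$. Let $\gamma_n$ be the standard Gaussian measure on $\RR^n$, and define $\pi$ by
\begin{equation}\label{eq:target}
\frac{d\pi}{d\gamma_n}(x)\propto\mathbf 1_K(x),\qquad K=\{x\in\RR^n: x_a\le x_b\text{ for every edge }(a,b)\}.
\end{equation}
As for the order polytope \cite{S86}, the cone $K$ is a union of congruent chambers, one for each linear extension. Hence sorting the coordinates of $x\sim\pi$ gives a uniform linear extension, and the sorted values have the law of $n$ sorted independent standard Gaussians.

Section \ref{sec:alg} describes the algorithm, and Section \ref{sec:prelim} fixes the model of computation and lists the known results that we use. In Section \ref{sec:entropy} we study the dynamics in a general polyhedral cone. Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}, and its proof. Section \ref{sec:conc} records what remains open. Three technical proofs are postponed to the appendices.

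The result has two consequences worth noting. First, the expected running time $\Delta n^{53/27}$, up to logarithms, is subquadratic for every graph of maximum degree $\Delta\le n^{c}$ with $c<1/27$. Second, for graphs of height $h$ we obtain the bound $\Delta nh$, up to logarithms. This is nearly linear for all orders of polylogarithmic degree and height, such as the Boolean lattice. The new technical points are the treatment of random reflections, which lets us count collisions far from equilibrium, the procedure which learns the covariance, and the arrangement of blocks which keeps each collision cheap.

\section{The Algorithm}\label{sec:alg}

We first define a Markov chain for a standard Gaussian restricted to a cone. We then introduce a family of covariances adapted to $G$, and finally combine the two.

\subsection{Measure Preserving Dynamics in a Cone}\label{sec:cone}

Let $\{\nu_e\}$ be a finite nonempty family of pairwise linearly independent unit vectors in $\RR^N$. Suppose that
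\[
\cK=\{q\in\RR^N:\bra{\nu_e,q}\ge0\text{ for all }e\}
\]
has nonempty interior. Let $\gK$ be $\gamma_N$ conditioned on $\cK$, and put $\Pi=\gK\otimes\gamma_N$. In the interior of $\cK$ the position $q$ and the velocity $v$ follow the rotation
\begin{equation}\label{eq:rot}
\frac{dq}{dt}=v,\qquad\frac{dv}{dt}=-q .
\end{equation}
When $q$ reaches the wall $\bra{\nu_e,q}=0$, the normal velocity $\bra{\nu_e,v}<0$ is replaced by a fresh random variable $r$ with the Rayleigh density $re^{-r^2/2}$ on $(0,\infty)$. Thus
\begin{equation}\label{eq:wall}
v\mapsto v+I\nu_e,\qquad I=|\bra{\nu_e,v}|+r .
\end{equation}
This is a form of the thermal wall of kinetic theory. We call such an event a \emph{collision}.

\begin{theorem}\label{thm:inv}
For $\Pi$-almost every initial state, the process \eqref{eq:rot}--\eqref{eq:wall} is almost surely defined for all time. It has finitely many collisions in bounded intervals, each with a single wall. The measure $\Pi$ is invariant.
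\end{theorem}

\begin{proof}
See Appendix A.
\end{proof}

One \emph{step} of our chain starts from $q$, draws $v\sim\gamma_N$ and a uniform $\iota\in(0,1)$, runs the process for time $T=\arcsin\iota$, and returns the final position. We denote its kernel by $P$. The time $T$ has density $\cos t$ on $(0,\pi/2)$.

A \emph{witness} for $\cK$ is a vector $c$ with $\bra{\nu_e,c}\ge1$ for all $e$. Given a witness, we start the chain from the law $\mu^0$ of
\begin{equation}\label{eq:start}
(c+N^{-1/2}U)/|c|,\qquad U\text{ uniform on }[-1,1]^N .
\end{equation}
This point lies in $\cK$ and has norm at most $2$.

\subsection{Blocks Rather Than Elements}\label{sec:blocks}

If the chain is run directly in $K$ and $G$ is a path, then one step involves of order $n^2$ collisions. Neighbours in a long chain are usually very close, yet their relative speed is of order one. We therefore let groups of consecutive elements share most of their velocity.

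Fix an integer $J\ge1$. For $j=1,\dots,J-1$ let $C_j$ be a largest chain of $\prec$ which avoids $C_1,\dots,C_{j-1}$. Each is found by a maximum weight path computation in $G$. Put
\[
k_j=\lceil (J/j)^2\rceil,\qquad\text{so that}\qquad 2\le k_j\le2(J/j)^2 .
\]
Cut $C_j$ into \emph{segments} of $64k_j^2$ consecutive elements, ignoring an incomplete remainder. Cut each segment into \emph{blocks} of $k_j$ consecutive elements. For a segment $S$ or a block $B$ in $C_j$ we write $k_S=k_B=k_j$. A segment $S$ is \emph{inner} if it has a preceding segment $S^-$ and a following segment $S^+$ in its chain. In that case we set
\[
g_S(x)=\bar x_{S^+}-\bar x_{S^-},
\]
where a bar denotes the average of the coordinates in a set.

A \emph{design} $\cS$ is a set of inner segments, and the blocks of these segments are called \emph{active}. Introduce a variable $\xi_a$ for each element and a variable $\eta_B$ for each active block. Define $x=Aq$, where $q=(\xi,\eta)\in\RR^N$ and $N\le 2n$, by
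\begin{equation}\label{eq:A}
x_a=\begin{cases}
k_B^{-1/2}\xi_a+k_B^{-1}(k_B-1)^{1/2}\eta_B&\text{if $a$ lies in an active block $B$},\\
\xi_a&\text{otherwise.}
\end{cases}
\end{equation}
We put $\sigma_a=k_B^{-1/2}$ in the first case and $\sigma_a=1$ in the second.

On an active block, the covariance $AA^{\mathsf T}$ has eigenvalue $1$ on the constants and eigenvalue $1/k_B$ on their orthogonal complement. Hence, for the cone $\cK=A^{-1}K$, the map $A$ carries $\gK$ to the measure $\pi_\cS$ given by
\begin{equation}\label{eq:Q}
\frac{d\pi_\cS}{d\pi}\propto e^{-Q},\qquad Q(x)=\frac12\sum_{B\text{ active}}(k_B-1)\sum_{a\in B}(x_a-\bar x_B)^2 .
\end{equation}
Since $A$ is onto, distinct edges give linearly independent normals, and Section \ref{sec:cone} applies. In the $x$ coordinates, the velocity is drawn from the reference measure $N(0,AA^{\mathsf T})$, as the first principle requires.

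\subsection{Adaptive Algorithm}

We want a design in which almost all blocks are active, but for which $Q$ is small under $\pi$. The segments which must be left out are those spanning a large gap, and we locate them by sampling.

Let $\varepsilon$ be the required accuracy and put $L=\lceil c_1\log(n/\varepsilon)\rceil$. A design is \emph{admissible} if at most $c_2J^8L^4$ elements of $C_1\cup\dots\cup C_{J-1}$ lie in no active block. Here $c_1$ and $c_2$ are sufficiently large absolute constants. A \emph{draw} from $\pi_\cS$ means running the chain of Section \ref{sec:cone} until its law is within total variation distance $e^{-L}$ of $\gK$, and then applying $A$. The number of steps needed is given in the proof of Proposition \ref{prop:draw}.

\medskip\noindent\rule{\textwidth}{.1pt}

\noindent Sampling a linear extension:
\begin{enumerate}
\item Set $J=\lfloor n^{1/9}\rfloor$ and $\beta=160J^4L$, and let $\cS$ consist of all inner segments.
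\item If $\beta\le L^{-2}$, go to (4). Otherwise make $3L$ independent draws $x^1,\dots,x^{3L}$ from $\pi_\cS$. Replace $\cS$ by the set of all inner segments $S\subset C_j$, $j<J$, such that
\[
\max_i g_S(x^i)\le\theta_j:=\frac{\beta}{60j^2k_j^2\sqrt L}.
\]
\item If $\cS$ is not admissible, output any linear extension and stop. Otherwise halve $\beta$ and go to (2).
\item Make a draw $x$ from $\pi_\cS$ and accept it with probability $e^{Q(x)-1}\mathbf 1_{\{Q(x)\le1\}}$. Try at most $6L$ times. Output the order of the coordinates of the first accepted draw, or any linear extension if there is none.
\end{enumerate}
\noindent\rule{\textwidth}{.1pt}

\begin{remarks}\rm
A step without collisions is the move $q\mapsto(1-\iota^2)^{1/2}q+\iota v$. The contraction factor $2/3$ below is the mean of $1-\iota^2$.

In \cite{OPPS} an obstacle is met by reversing the whole velocity. Rule \eqref{eq:wall} changes only its normal component. It is also random, so that every collision transfers a definite amount of momentum on average. This is what allows us to count collisions.
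\end{remarks}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\KL(\mu|\nu)$ for relative entropy and $\Wa$ for the quadratic Wasserstein distance. The relation $a\les b$ means that $a/b$ is bounded by an absolute constant, and $\tO$ hides a fixed power of $\log(n/\varepsilon)$. We write $\osc_B(x)$ for the difference between the largest and smallest coordinates of $x$ in a set $B$, and $\osc(x)$ when $B$ contains all elements. The \emph{height} $h$ of $G$ is the largest number of vertices on a directed path.

\subsection{Assumptions}

\begin{assumptions}\label{ass}
The input and the model of computation are as follows.
\begin{enumerate}
\item {\bf Input:} $G$ is given by its list of edges, without repetitions, and has at least one edge. Each vertex meets at most $\Delta$ edges. The accuracy satisfies $0<\varepsilon\le1/2$.
\item {\bf Operations:} arithmetic, comparisons, square roots and exponentials of real numbers have unit cost, as do draws of uniform and standard Gaussian variables. Integers and addresses have $O(\log(n/\varepsilon))$ bits.
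\end{enumerate}
\end{assumptions}

We use the following known results.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item Let $\mu$ be a probability density on $\cK$ with finite second moment. There are functions $\psi\in L^1(\gK)$ and
\[
\varphi(x)=\sup_{y\in\cK}\bigl(\bra{x,y}-\psi(y)\bigr),\qquad\varphi\in L^1(\mu),
\]
such that the maximum of $\EE\bra{X,Y}$ over couplings of $\mu$ and $\gK$ equals $\int\varphi\,d\mu+\int\psi\,d\gK$. The maximum is attained by $Y=\nabla\varphi(X)$. Moreover $\mu(x)=\gK(\nabla\varphi(x))\det\nabla^2\varphi(x)$ for $\mu$-almost every $x$, where $\nabla^2\varphi$ is the Alexandrov Hessian. We call $\varphi$ the \emph{potential} of $\mu$.
\item Let $\nu$ have density proportional to $e^{-|x|^2/2-V(x)}$, with $V$ convex and possibly infinite. Then $\Wa(\mu,\nu)^2\le2\KL(\mu|\nu)$ for all $\mu$. If $f$ is $1$-Lipschitz then $\nu(f>\int f\,d\nu+t)\le e^{-t^2/2}$.
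\item Let $g$ be a nonzero linear function of a log-concave random vector, with $g\ge0$ almost surely. Then $\PP(g\ge\EE g)\ge1/e$, and $\EE g^p\le p!\,(\EE g)^p$ for integers $p\ge1$. In particular $\PP(g>t\,\EE g)\le2e^{-t/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite[Chapters 2 and 4]{V03} and \cite{Mc97}. Restricting the supremum to $\cK$ can only lower $\varphi$, so it preserves optimality. For (2) see \cite{BL00}. For (3), the law of $g$ is log-concave by Pr\'ekopa's theorem, so it has increasing hazard rate and \cite{BMP63} applies.
\end{proof}

\section{Entropy Theory}\label{sec:entropy}

In this section $\cK$ is any cone as in Section \ref{sec:cone}, and $m_*=\frac12\int|y|^2\,d\gK$. Two properties of the walls matter: they preserve $\Pi$, and they push only along inward normals.

\begin{theorem}\label{thm:contract}
If $\mu$ has a bounded density with respect to $\gK$, then
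\[
\KL(\mu P|\gK)\le\tfrac23\,\KL(\mu|\gK).
\]
\end{theorem}

The proof follows the strategy of \cite{MSWW26}. Our densities are not smooth, so we use second differences in place of derivatives. The following lemma supplies the necessary estimate.

\begin{lemma}\label{lem:gap}
Let the law of $(q,v)$ lie between $\kappa\Pi$ and $\Pi/\kappa$ for some $\kappa>0$. Let $\mu$ be the law of $q$, and let $u(q)$ and $\Sigma(q)$ be the conditional mean and covariance of $v$ given $q$. Let $\mu_\delta$ be probability measures between $\kappa\gK$ and $\gK/\kappa$ which converge to $\mu$ in total variation as $\delta\to0$. Let $\varphi_\delta$ be their potentials. Suppose that $\varphi_\delta(q\cos\delta+v\sin\delta)$ is integrable, and put
\[
\cJ_\delta=\EE\bigl[\varphi_\delta(q\cos\delta+v\sin\delta)-\varphi_\delta(q\cos\delta+u(q)\sin\delta)\bigr].
\]
Then
\[
\liminf_{\delta\to0}\frac{2\cJ_\delta}{\delta^2}\ge N+\KL(\mu|\gK)+m_*-\tfrac12\EE|q|^2+\EE\log\det\Sigma(q).
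\]
\end{lemma}

\begin{proof}
See Appendix B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
Mixing $\mu$ with a small multiple of $\gK$, and removing it at the end by bounded convergence, we may assume that $\kappa\gK\le\mu\le\gK/\kappa$. Start the process from $\mu\otimes\gamma_N$. Let $\rho_t$ be the law of $(q_t,v_t)$ and $\mu_t$ the law of $q_t$. By invariance, $\kappa\Pi\le\rho_t\le\Pi/\kappa$.

The total variation distance between $\rho_{t+\delta}$ and $\rho_t$ is at most that between $\rho_\delta$ and $\rho_0$. The latter tends to zero, because a collision in $[0,\delta]$ has vanishing probability and rotations act continuously on $L^1$. The following functions are therefore continuous:
\[
H(t)=\KL(\mu_t|\gK),\qquad m(t)=\tfrac12\EE|q_t|^2,\qquad w(t)=\tfrac12\Wa(\mu_t,\gK)^2 .
\]
We have $w=m+m_*-C$, where $C(t)$ is the maximum of $\EE\bra{X,Y}$ over couplings of $\mu_t$ and $\gK$. Let $u_t$ and $\Sigma_t$ be the conditional mean and covariance of $v_t$ given $q_t$.

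\emph{The velocity.} Invariance gives $\KL(\rho_t|\Pi)\le H(0)$. By the chain rule, the conditional law of $v_t$ given $q_t$ has mean relative entropy at most $H(0)-H(t)$ with respect to $\gamma_N$. A Gaussian maximizes entropy for a given covariance, so
\begin{equation}\label{eq:vel}
\EE|v_t|^2-N-\EE\log\det\Sigma_t\le2H(0)-2H(t).
\end{equation}

\emph{The position.} The product $\bra{q,v}$ does not jump at a collision, since $\bra{\nu_e,q}=0$ there. Hence $m$ is twice continuously differentiable, with
\begin{equation}\label{eq:m}
m''(t)=\EE|v_t|^2-2m(t),\qquad m'(0)=0 .
\end{equation}

\emph{The correlation.} Let the $i$th collision have time $t_i$, wall $e_i$ and impulse $I_i$. For small $\delta$ of either sign with $t+\delta\ge0$, Duhamel's formula gives
\begin{equation}\label{eq:duh}
q_{t+\delta}=q_t\cos\delta+v_t\sin\delta+\sum_i I_i\sin|t+\delta-t_i|\,\nu_{e_i},
\end{equation}
where the sum is over the collisions between $t$ and $t+\delta$. This sum has a nonnegative inner product with every point of $\cK$.

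Fix $t>0$ and let $(\varphi_\delta,\psi_\delta)$ be the pair given by Lemma \ref{lem:known}(1) for $\mu_{t+\delta}$. The form of $\varphi_\delta$ and \eqref{eq:duh} show that
\[
\varphi_\delta(q_{t+\delta})\ge\varphi_\delta(q_t\cos\delta+v_t\sin\delta).
\]
The right side is also bounded below by an affine function, so it is integrable. Let $Y=\nabla\varphi_0(q_t)$, which has law $\gK$. Since $\varphi_\delta(x)+\psi_\delta(Y)\ge\bra{x,Y}$ for all $x$,
\[
C(t+\delta)=\EE\varphi_\delta(q_{t+\delta})+\EE\psi_\delta(Y)\ge\cJ_\delta+\EE\bra{q_t\cos\delta+u_t\sin\delta,Y}.
\]
Adding the same inequality for $-\delta$ gives
\[
C(t+\delta)+C(t-\delta)\ge2C(t)\cos\delta+\cJ_\delta+\cJ_{-\delta}.
\]
Write $D^2f(t)=\limsup_{\delta\to0}\delta^{-2}(f(t+\delta)+f(t-\delta)-2f(t))$. Lemma \ref{lem:gap} and \eqref{eq:m} yield
\[
D^2w\le\EE|v_t|^2-2m+C-\bigl(N+H+m_*-m+\EE\log\det\Sigma_t\bigr).
\]
By \eqref{eq:vel} it follows that
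\begin{equation}\label{eq:ode}
D^2w(t)+w(t)\le2H(0)-3H(t),\qquad t>0 .
\end{equation}
At $t=0$ the velocity is centred and independent of $q_0$. Testing \eqref{eq:duh} against the optimal $Y$ for $q_0$ gives $C(\delta)\ge C(0)\cos\delta$. Together with \eqref{eq:m} this shows that $w(\delta)\le w(0)+O(\delta^2)$.

\emph{Integration.} Put
\[
f(t)=w(t)-w(0)\cos t-\int_0^t\sin(t-s)\bigl(2H(0)-3H(s)\bigr)\,ds,
\]
and $F(t)=f(t)-f(\pi/2)\sin t$. Then $F$ vanishes at $0$ and $\pi/2$, and $D^2F+F\le0$ by \eqref{eq:ode}.

We claim that $F\ge0$ on $[0,\pi/2]$. The function $\chi(t)=\cos\bigl(\frac32(t-\frac\pi4)\bigr)$ is positive there. If $F/\chi$ had a minimum $-\lambda<0$ at $t_0$, then $F+\lambda\chi\ge0$ would vanish at $t_0$. This would give $D^2F(t_0)\ge\frac94\lambda\chi(t_0)>-F(t_0)$, a contradiction.

Hence $f(\pi/2)\sin\delta\le f(\delta)\le O(\delta^2)$, and so $f(\pi/2)\le0$. Since $w(\pi/2)\ge0$, this says that
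\[
\int_0^{\pi/2}H(s)\cos s\,ds\le\tfrac23H(0).
\]
By convexity, the left side is at least $\KL(\mu P|\gK)$.
\end{proof}

The next result bounds the work in every step, including the first.

\begin{theorem}\label{thm:coll}
Let $c$ be a witness for $\cK$, put $\Lambda=N\log(2N|c|)$, and start the chain from \eqref{eq:start}. Then $\KL(\mu^0P^k|\gK)\les(2/3)^k\Lambda$ for all $k$, and the expected number of collisions in each step is $O(|c|\sqrt\Lambda)$.
\end{theorem}

\begin{proof}
The law $\mu^0$ has Lebesgue density $(|c|\sqrt N/2)^N$ on a subset of the ball of radius $2$. Its density with respect to $\gamma_N$ is therefore at most $e^{O(\Lambda)}$, and the same holds with respect to $\gK$. Theorem \ref{thm:contract} gives the first claim.

By invariance, at any fixed time $t$ in any step, the law of $(q_t,v_t)$ has density at most $e^{O(\Lambda)}$ with respect to $\gamma_{2N}$. Since $\int e^{|z|^2/4}d\gamma_{2N}=2^N$, Jensen's inequality gives $\EE(|q_t|^2+|v_t|^2)\les\Lambda$.

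Condition on the duration $T$ of the step, and let $r_i$ be the Rayleigh variable of the $i$th collision. Integrating the equation for $\bra{c,v_t}$ gives
\[
\sum_{t_i\le T}r_i\le\sum_{t_i\le T}I_i\bra{\nu_{e_i},c}=\bra{c,v_T-v_0}+\int_0^T\bra{c,q_t}\,dt .
\]
The right side has expectation $O(|c|\sqrt\Lambda)$. The variable $r_i$ is independent of the event $\{t_i\le T\}$ and has mean greater than one. So the expectation of the left side is at least the expected number of collisions.
\end{proof}

\section{Complexity of the Algorithm}\label{sec:main}

\begin{theorem}[Subquadratic sampling]\label{thm:main}
Let Assumptions \ref{ass} hold.
\begin{enumerate}
\item The algorithm of Section \ref{sec:alg} outputs a linear extension whose law is within total variation distance $\varepsilon$ of the uniform law. Its expected running time is $\tO(\Delta n^{53/27})$.
\item A single draw with $J=1$, followed by sorting, achieves the same accuracy in expected time $\tO(\Delta nh)$.
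\end{enumerate}
\end{theorem}

Two quantities measure the quality of a design. The first governs its cost and the second its bias:
\[
R(\cS)=\max_{\text{directed paths}}\ \sum_{a\in\text{path}}\sigma_a,\qquad\qquad
\Gamma(\cS)=\sum_{S\in\cS}k_S^2m_S^2,\quad m_S=\int g_S\,d\pi .
\]
The theorem rests on the next three statements.

\begin{prop}\label{prop:draw}
If $J^4\le n$, a draw from $\pi_\cS$ takes expected time $\tO(\Delta J^{2/3}nR(\cS))$. If $\cS$ is admissible, then
\[
R(\cS)\le c_2J^8L^4+\frac nJ(1+\log J).
\]
\end{prop}

\begin{lemma}\label{lem:adapt}
The initial design is admissible and satisfies $\Gamma\le160J^4L$. Suppose that $\Gamma(\cS)\le\beta$ with $\beta>L^{-2}$, and that item (2) of the algorithm is carried out with exact samples from $\pi_\cS$. Then, with probability at least $1-(n+3L)e^{-L}$, the new design $\cS'$ is admissible and $\Gamma(\cS')\le\beta/2$.
\end{lemma}

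\begin{lemma}\label{lem:reject}
Suppose that $\Gamma(\cS)\le L^{-2}$. Then an exact sample from $\pi_\cS$ is accepted in item (4) with probability at least $1/(2e)$. The law of an accepted sample is within total variation distance $2ne^{-L}$ of $\pi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The algorithm makes $O(L)$ passes through item (2), and so $O(L^2)$ draws in all. Replacing each draw by an exact sample changes the law of the output by $O(L^2e^{-L})$ in total variation. With exact samples, Lemma \ref{lem:adapt} shows that item (4) is reached with $\Gamma(\cS)\le L^{-2}$, except with probability $O(nL^2e^{-L})$. By Lemma \ref{lem:reject}, all $6L$ trials then fail with probability at most $e^{-L}$, and an accepted sample has law within $2ne^{-L}$ of $\pi$. The total error is at most $\varepsilon$ if $c_1$ is large enough.

Draws are made only from admissible designs. For these, Proposition \ref{prop:draw} with $J=\lfloor n^{1/9}\rfloor$ gives $R=\tO(n^{8/9})$. Each draw therefore takes expected time
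\[
\tO\bigl(\Delta\,n^{2/27}\cdot n\cdot n^{8/9}\bigr)=\tO(\Delta n^{53/27}).
\]
Finding the chains costs $O(\Delta nJ)$, and all other work is $\tO(\Delta n)$. This proves (1).

If $J=1$ there are no blocks, so $\pi_\cS=\pi$ and $R=h$. Thus (2) follows from Proposition \ref{prop:draw}.
\end{proof}

\subsection{Preliminary Estimates}

For $x\in K$ the coordinates increase along each chain. Hence $\sum_{B\subset S}\osc_B(x)\le\osc_S(x)\le g_S(x)$ for every inner segment $S$. The variance of numbers lying in an interval is at most a quarter of its squared length. Therefore
\begin{equation}\label{eq:Qg}
Q(x)\le\frac18\sum_{B\text{ active}}k_B^2\osc_B(x)^2\le\frac18\sum_{S\in\cS}k_S^2\,g_S(x)^2,\qquad x\in K .
\end{equation}
Summing over the inner segments of one chain, and telescoping, gives
\begin{equation}\label{eq:tele}
\sum_{S\subset C_j}g_S(x)\le2\osc(x),\qquad x\in K .
\end{equation}
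Under $\pi$, the variable $\osc(x)$ is the range of $n$ independent standard Gaussians. Its mean is at most $2\sqrt{2\log n}\le3\sqrt L$. Thus
\begin{equation}\label{eq:summ}
\sum_{S\subset C_j}m_S\le6\sqrt L .
\end{equation}
By Jensen's inequality, \eqref{eq:Qg} and Lemma \ref{lem:known}(3),
\[
\KL(\pi_\cS|\pi)\le-\log\int e^{-Q}d\pi\le\int Q\,d\pi\le\tfrac14\Gamma(\cS).
\]
Lemma \ref{lem:known}(2) now gives
\begin{equation}\label{eq:W}
\Wa(\pi_\cS,\pi)^2\le\tfrac12\Gamma(\cS).
\end{equation}

\subsection{Analysis of the collisions}

We bound first the number of collisions and then the cost of each.

\begin{lemma}\label{lem:witness}
If $J^4\le n$, then a witness $c$ for $A^{-1}K$ with $|c|\les\sqrt n\,R(\cS)$ can be computed in time $O(\Delta n)$.
\end{lemma}

\begin{proof}
Let $w_a$ be the largest value of $\sum\sigma$ over directed paths ending at $a$, and put $y_a=\sqrt2(2w_a-\sigma_a)$. Then $0\le y_a\le2\sqrt2R$. For an edge $(a,b)$ we have $w_b\ge w_a+\sigma_b$, and so
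\[
y_b-y_a\ge\sqrt2(\sigma_a+\sigma_b).
\]
Row $a$ of $A$ has norm at most $\sqrt2\sigma_a$. The inward normal of the wall $(a,b)$ is the difference of rows $b$ and $a$, up to normalization. Hence any $c$ with $Ac=y$ is a witness.

On an active block of size $k$ take $\eta_B=k(k-1)^{-1/2}\bar y_B$ and $\xi_a=k^{1/2}(y_a-\bar y_B)$. Elsewhere take $\xi_a=y_a$. Then $Ac=y$. Since $y\in K$, the oscillations of $y$ over the blocks of one chain sum to at most $\osc(y)$. Therefore
\[
|c|^2\le2|y|^2+\frac14\sum_{B\text{ active}}k_B^2\osc_B(y)^2\les nR^2+R^2\sum_jk_j^2\les(n+J^4)R^2 .\qedhere
\]
\end{proof}

A collision changes the velocity of a whole block, and we cannot afford to examine every edge which meets a block of a very long chain. However, there are few very long chains. The next proof uses this fact.

\begin{lemma}\label{lem:cost}
A step of the chain in $A^{-1}K$ during which $D$ collisions occur can be carried out in time $O\bigl((n+D)\Delta J^{2/3}\log^{O(1)}n\bigr)$.
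\end{lemma}

\begin{proof}
Between collisions, each coordinate of $q$ has the form $\alpha\cos t+\alpha'\sin t$. Divide by $\cos t>0$ and use $\tan t$ as the time variable. Each coordinate becomes a continuous piecewise linear function. A collision starts a new piece in at most four coordinates, and these pieces are computed in constant time. It remains to follow the function
\[
F=\min_{(a,b)}(x_b-x_a),
\]
and to stop whenever it is about to become negative. The minimizing edge then identifies the wall.

Put $V=J^{2/3}$. Call an active block \emph{large} if it lies in a chain $C_j$ with $j\le V$. The other active blocks have at most $\lceil J^2/V^2\rceil=\lceil V\rceil$ elements.

We first prune the graph. For $i,j\le V$, possibly equal, consider the edges from $C_i$ to $C_j$. Delete such an edge $(a,b)$ if another one, $(a',b')$, satisfies $a\preceq a'$ and $b'\preceq b$. This takes a sort and a scan. No covering relation is deleted, so the cone is unchanged. The remaining edges from $C_i$ to $C_j$ can be listed so that both their tails and their heads increase.

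For a large block $B$, let $\tilde\eta_B$ denote the term in \eqref{eq:A} which is shared by its elements. For an edge $e=(a,b)$ write
\[
x_b-x_a=\tilde\eta_{B'}-\tilde\eta_B+f_e .
\]
Here $B\ni a$ and $B'\ni b$ are large blocks. A term is omitted if there is no such block, and both are omitted if $B=B'$. The remainder $f_e$ involves only the variables $\xi$ and the variables $\eta$ of blocks that are not large. Each of these occurs in at most $\Delta\lceil V\rceil$ remainders.

Group the edges according to the pair $(B,B')$, where either entry may be absent. If a group has exactly one large block, call it the \emph{host} of the group. Now list the groups with two large blocks, running from $C_i$ to $C_j$, in increasing order. Each contains a block which has not appeared in the same role, as tail or as head, earlier in this list. Call that block the \emph{guest} and the other one the host. A given block is then the guest of at most $2V$ groups: at most once for each of $V$ chains and each of two roles.

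The edges with no large block form one group, over which we take $\min_e f_e$. The function $F$ is the smaller of this and
\[
\min_{(\text{host},\pm)}\Bigl[\pm\tilde\eta_{\rm host}+\min_{\text{groups}}\Bigl(\mp\tilde\eta_{\rm guest}+\min_{e\in\text{group}}f_e\Bigr)\Bigr].
\]
The sign records whether the host contains the heads or the tails. The middle minimum is over the groups with that host and sign, and an absent guest contributes zero.

Count each occurrence of a function in this formula separately. The remainders have $O(\Delta n+\Delta VD)$ pieces in total, the guest terms $O(\Delta n+VD)$, and the host terms $O(n+D)$. A sum of two piecewise linear functions has at most as many pieces as the two together. By Lemma \ref{lem:kin} in Appendix C, a minimum increases the number of pieces by a factor $O(\log n)$, and can be maintained at a cost of $O(\log^3n)$ per input piece. The formula has bounded depth, so the claim follows.
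\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:draw}]
Use the witness of Lemma \ref{lem:witness}. Since $R\le n$, we have $\Lambda\les n\log n$. By Theorem \ref{thm:coll} and Pinsker's inequality, $O(L)$ steps give accuracy $e^{-L}$. Each step has $O(nR\sqrt{\log n})$ collisions in expectation, and $|c|\ge1$ shows that $nR\gtrsim\sqrt n$; in fact $R\ge1$, because the first element of $C_1$ is never in an active block. Lemma \ref{lem:cost} gives the first claim.

For the second claim, let $j(a)$ be the index of the chain containing $a$, with $j(a)=J$ if there is none. Then $\sigma_a\le j(a)/J$, except for at most $c_2J^8L^4$ elements. Fix a directed path and $j\le J$. The elements of the path with $j(a)\ge j$ form a chain which avoids $C_1,\dots,C_{j-1}$. This chain is no larger than any of these, so it has at most $n/j$ elements. Hence
\[
\sum_{a\in\text{path}}\frac{j(a)}J=\frac1J\sum_{j=1}^J\#\{a\in\text{path}:j(a)\ge j\}\le\frac nJ(1+\log J).\qedhere
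\]
\end{proof}

\subsection{Analysis of the adaptation}

The samples come from $\pi_\cS$, whereas $\Gamma$ is defined through $\pi$. Inequality \eqref{eq:W} controls the difference, and averaging over whole segments damps it enough to give a contraction.

\begin{proof}[Proof of Lemma \ref{lem:adapt}]
In $C_j$, at most $3\cdot64k_j^2$ elements lie outside the inner segments. These numbers sum to $O(J^4)$, so the initial design is admissible. By \eqref{eq:summ} it satisfies
\[
\Gamma\le36L\sum_jk_j^2\le144LJ^4\sum_jj^{-4}\le160J^4L .
\]

Now let $\Gamma(\cS)\le\beta$, and put $m_S'=\int g_S\,d\pi_\cS$ for every inner segment. The measure $\pi_\cS$ is log-concave and $g_S\ge0$ on $K$. By Lemma \ref{lem:known}(3),
\[
\PP\bigl(\max_ig_S(x^i)<m_S'\bigr)\le(1-1/e)^{3L}\le e^{-L}.
\]
The function $\osc$ is $\sqrt2$-Lipschitz, so by \eqref{eq:W} its mean under $\pi_\cS$ is at most $3\sqrt L+\sqrt\beta$. Lemma \ref{lem:known}(2) applies to $\pi_\cS$ because $Q$ is convex. It follows that, outside an event of probability $(n+3L)e^{-L}$,
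\begin{equation}\label{eq:good}
m_S'\le\theta_j\quad\text{for all }S\in\cS'\text{ in }C_j,\qquad\osc(x^i)\le5\sqrt L+\sqrt\beta\quad\text{for all }i .
\end{equation}
We assume \eqref{eq:good} from now on.

Let $d$ be the difference between the mean vectors of $\pi$ and $\pi_\cS$. Then $m_S-m_S'=g_S(d)$, and $|d|^2\le\beta/2$ by \eqref{eq:W}. Write $d_S$ for the restriction of $d$ to $S$. Since a segment has $64k_S^2$ elements,
\[
k_S^2\,g_S(d)^2\le\tfrac1{32}\bigl(|d_{S^+}|^2+|d_{S^-}|^2\bigr).
\]
Summing over the inner segments gives
\begin{equation}\label{eq:err}
\sum_Sk_S^2(m_S-m_S')^2\le\tfrac1{16}|d|^2\le\tfrac1{32}\beta .
\end{equation}
For $S\in\cS'$ in $C_j$, either $m_S\le2\theta_j$ or $m_S\le2(m_S-m_S')$. In both cases
\[
m_S^2\le2\theta_jm_S+4(m_S-m_S')^2 .
\]
By \eqref{eq:summ} and \eqref{eq:err},
\[
\Gamma(\cS')\le12\sqrt L\sum_jk_j^2\theta_j+\frac\beta8\le\frac\beta5\sum_jj^{-2}+\frac\beta8\le\frac\beta2 .
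\]

Finally we count the excluded elements. By \eqref{eq:tele}, the sample $x^i$ excludes at most $2\osc(x^i)/\theta_j$ inner segments of $C_j$. The number of elements of $C_j$ in no active block is therefore at most
\[
64k_j^2\Bigl(3+\frac{6L(5\sqrt L+\sqrt\beta)}{\theta_j}\Bigr)\les j^2k_j^4L^4\les J^8L^4j^{-6},
\]
where we used $\beta>L^{-2}$. Summing over $j$ shows that $\cS'$ is admissible if $c_2$ is large enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reject}]
By Lemma \ref{lem:known}(3), with $\pi$-probability at least $1-2ne^{-L}$ we have $g_S\le2Lm_S$ for all $S\in\cS$. On this event \eqref{eq:Qg} gives $Q\le L^2\Gamma/2\le1$. By \eqref{eq:Q}, an accepted sample has law $\pi$ conditioned on $\{Q\le1\}$. The acceptance probability is $e^{-1}\pi(Q\le1)/\int e^{-Q}d\pi$, which is at least $1/(2e)$.
\end{proof}

\section{Conclusions}\label{sec:conc}

Linear extensions of a partial order of bounded degree can be sampled in subquadratic time. The exact rotation handles any Gaussian reference measure in a logarithmic number of steps. The choice of covariance then affects only the number of collisions, the cost of detecting them, and the bias \eqref{eq:Q}, and these three can be balanced. Theorems \ref{thm:contract} and \ref{thm:coll} hold in every polyhedral cone with nonempty interior, so they also give cold start guarantees for other truncated Gaussians.

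We do not expect the exponent $53/27$ to be optimal, and we know of nothing which rules out nearly linear time. Our bound depends on the maximum degree, and we have not obtained one in terms of the average degree. The algorithm is analysed in exact real arithmetic, and we have not studied its bit complexity.

\section*{Appendix A}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
An orbit of \eqref{eq:rot} which is tangent to the wall $e$ satisfies $\bra{\nu_e,q}=\bra{\nu_e,v}=0$ at all times. An orbit which meets the walls $e\ne e'$ simultaneously satisfies $\bra{\nu_e,q}\bra{\nu_{e'},v}=\bra{\nu_{e'},q}\bra{\nu_e,v}$ at all times. These orbits form a Lebesgue null set, which we discard.

Let $Z^+$ be the set of states in which $q\in\cK$ lies on exactly one wall $e$ and $\bra{\nu_e,v}>0$. Define $Z^-$ in the same way with $\bra{\nu_e,v}<0$. Equip these sets with the finite measures
\[
\omega^\pm=|\bra{\nu_e,v}|\,e^{-(|q|^2+|v|^2)/2}\,dS(q)\,dv,
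\]
where $dS$ is surface measure.

Rotation through the angle $\pi$ sends $q$ to $-q$. So every orbit through the interior of $\cK$ reaches a wall in both directions of time. Up to null sets, the phase space is thus a disjoint union of flights, each leading from some $z\in Z^+$ to $Z^-$ in a time $\ell(z)>0$. The rotation preserves volume and $|q|^2+|v|^2$. In the coordinates $(z,t)$, with $0<t<\ell(z)$, the measure $\Pi$ is therefore a constant multiple of $\omega^+\otimes dt$. If flights are labelled by their end points instead, it is the same multiple of $\omega^-\otimes dt$. Hence the discarded orbits are $\omega^\pm$-null, and the flight map carries $\omega^+$ to $\omega^-$.

Under $\omega^\pm$, given the wall, the normal speed is Rayleigh and independent of the other coordinates. So \eqref{eq:wall} carries $\omega^-$ to $\omega^+$. The states just after successive collisions thus form a Markov chain with the finite invariant measure $\omega^+$. By Poincar\'e recurrence, its flight times almost surely have infinite sum. The process started from $\Pi$ is the suspension of the two-sided stationary version of this chain under the roof function $\ell$. It is therefore defined for all time and stationary.
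\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Let $p$ and $p_\delta$ be the Lebesgue densities of $\mu$ and $\mu_\delta$. The conditional law of $v$ given $q$ lies between $\kappa^2\gamma_N$ and $\kappa^{-2}\gamma_N$. Hence $u$ is bounded; we extend it by zero outside $\cK$. Put $z=v-u(q)$, and for $r\ge1$ put
\[
\Sigma_r(q)=\EE\bigl[zz^{\mathsf T}\mathbf 1_{\{|z|\le r\}}\,\big|\,q\bigr].
\]
The eigenvalues of $\Sigma_r$ are bounded above and away from zero, uniformly in $q$ and $r$, and $\Sigma_r$ increases to $\Sigma$. Fix $r\ge1$, $\lambda\in(0,1)$ and a compact subset $\Omega$ of the interior of $\cK$.

\emph{Reduction to the Hessian.} The convex function $\varphi_\delta$ is finite in the interior of $\cK$, since $p_\delta>0$ there. Write $M_\delta=\nabla^2\varphi_\delta$ and
\[
Y_s=q\cos\delta+(u(q)+sz)\sin\delta,\qquad0\le s\le1 .
\]
Given $q$, the quantity inside $\cJ_\delta$ has nonnegative mean by Jensen's inequality. We may thus restrict to $q\in\Omega$. For small $\delta$ the point $Y_0$ is then interior, and $\varphi_\delta$ has a subgradient there. Subtracting the corresponding linear term does not change the conditional mean, because $\EE[z|q]=0$. It leaves a nonnegative integrand, so we may further restrict to $|z|\le r$.

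Now apply Taylor's formula to the convex function $s\mapsto\varphi_\delta(Y_s)$, discarding the singular part of its second derivative. For $s>0$ the point $Y_s$ has a density, so $\varphi_\delta$ is almost surely twice differentiable there. We obtain
\begin{equation}\label{eq:taylor}
\cJ_\delta\ge\sin^2\delta\int_0^1(1-s)\int\tr\bigl(M_\delta(y)S_{\delta,s}(y)\bigr)\,dy\,ds,
\end{equation}
where $S_{\delta,s}$ is the density of the matrix-valued measure $\EE[zz^{\mathsf T};\,Y_s\in dy,\ q\in\Omega,\ |z|\le r]$.

\emph{Convergence of the weights.} Fix $s\in(0,1]$. For $g\in L^1(\RR^{2N})$, let $T_\delta g$ be the density of the image of $g(x,z)\,dx\,dz$ under the map $(x,z)\mapsto x\cos\delta+(u(x)+sz)\sin\delta$. A change of variables gives
\[
T_\delta g(y)=(s\cos\delta)^{-N}\int g\Bigl(x,\frac{w-u(x)}s\Bigr)dw,\qquad x=\frac{y-w\sin\delta}{\cos\delta}.
\]
Translations and dilations are continuous in $L^1_{\rm loc}$. So, as $\delta\to0$, we have $u(x)\to u(y)$ in measure on bounded sets of pairs $(y,w)$. If $g$ is continuous with compact support, bounded convergence gives $T_\delta g\to\int g(\cdot,z)\,dz$ in $L^1$. Each $T_\delta$ is an $L^1$ contraction, so this holds for all $g\in L^1$. In particular $S_{\delta,s}\to\mathbf 1_\Omega\,p\,\Sigma_r$ in $L^1$.

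Also $p_\delta\to p$ in $L^1$, and $p$ is bounded below on $\Omega$. Hence the set
\[
\Omega_\delta=\{y\in\Omega:S_{\delta,s}(y)\succeq\lambda\,p_\delta(y)\Sigma_r(y)\}
\]
satisfies $\mu_\delta(\Omega_\delta)\to\mu(\Omega)$.

\emph{The determinant.} For positive definite matrices we have $\tr(MB)\ge N+\log\det M+\log\det B$. The trace in \eqref{eq:taylor} is nonnegative everywhere, so
\begin{equation}\label{eq:det}
\int\tr(M_\delta S_{\delta,s})\,dy\ge\int_{\Omega_\delta}\bigl(N+\log\det M_\delta+\log\det(\lambda\Sigma_r)\bigr)\,d\mu_\delta .
\end{equation}
By Lemma \ref{lem:known}(1),
\[
\log\det M_\delta(y)=\log\frac{d\mu_\delta}{d\gK}(y)+\tfrac12|\nabla\varphi_\delta(y)|^2-\tfrac12|y|^2 .
\]
Under $\mu_\delta$ the vector $\nabla\varphi_\delta$ has law $\gK$. The integrand in \eqref{eq:det} is therefore bounded in $L^2(\mu_\delta)$, uniformly in $\delta$. Replacing $\Omega_\delta$ by $\cK$ changes the integral by at most a constant times $(1-\mu_\delta(\Omega_\delta))^{1/2}$, and this constant does not depend on $\Omega$ or $s$. The integral over $\cK$ converges to
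\[
N+\KL(\mu|\gK)+m_*-\tfrac12\EE|q|^2+\EE\log\det(\lambda\Sigma_r(q)).
\]
Apply Fatou's lemma in $s$ to \eqref{eq:taylor}, noting that $2\int_0^1(1-s)\,ds=1$. Finally let $\Omega$ exhaust the interior of $\cK$, and let $r\to\infty$ and $\lambda\to1$.
\end{proof}

\section*{Appendix C}

\setcounter{section}{3}\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

We recall the kinetic tournament of \cite{BGH99} in the form that we need. A continuous piecewise linear function of time is \emph{given online} if its current piece is always known, and each new piece is announced at the moment when it begins.

\begin{lemma}\label{lem:kin}
Suppose that $r\le n^{O(1)}$ functions are given online, with $M$ pieces in total. Then their minimum has $O(M\log n)$ pieces. It can be given online, together with a minimizing index, in total time $O(M\log^3n)$.
\end{lemma}

\begin{proof}
The lower envelope of $s$ line segments has $O(s\,\alpha(s))$ pieces, where $\alpha$ is the inverse Ackermann function \cite{HS86}. Cut time into $O(M/r)$ windows, each of which meets $O(r)$ pieces, and apply this bound in each window. The minimum thus has $O(M\log n)$ pieces. The same argument applies to any subfamily.

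Place the functions at the leaves of a balanced binary tree. Each node stores the current piece of the minimum below it, with ties broken by slope and then by index. It also stores the next time at which the current pieces of its two children cross. These times are kept in a priority queue, which may be shared by several trees. A node is recomputed only when one of its children starts a new piece, or when its stored time is reached. In the second case the node itself starts a new piece. Simultaneous events are processed from the leaves upwards. By the first paragraph there are $O(M\log n)$ recomputations on each of the $O(\log n)$ levels, and each costs $O(\log n)$.
\end{proof}

\end{document}
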